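\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Nonsingular spacetimes of vacuumless strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static strings in models whose potential has no minima are known to have
curvature singularities at a finite distance from the core. It has been
suggested that expansion along the string might remove them. Here we prove that
it does, for both global and gauge strings of any winding number, provided that
the symmetry breaking scale $M$ is not too large. The proof uses the full
Einstein, scalar, and gauge field equations. The resulting spacetimes are
smooth, globally hyperbolic, and geodesically complete. For the potential
$V\propto(M^2+|\phi|^2)^{-1}$, a global string of this kind with unit winding
exists if and only if $M<(3/16\pi)^{1/2}m_p$. The method also gives an existence
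proof for Gregory's inflating global string, without assuming weak gravity.
\end{abstract}

\maketitle

\section{Introduction}

Strings arise in models with a broken U(1) symmetry,
\begin{equation}
{\cal L}=-\tfrac12|D_\mu\phi|^2-\tfrac14{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}-V(f)\;,
\label{lag}
\end{equation}
where $f=|\phi|$ and $D_\mu=\partial_\mu-ieA_\mu$. Global strings correspond to
$e=0$. Cho and Vilenkin~\cite{CV1} pointed out that strings can form even if $V$
has no minimum, as in
\begin{equation}
V(f)=\lambda M^{4+n}(M^n+f^n)^{-1}\;,
\label{pot}
\end{equation}
and called such defects vacuumless. The aim of this paper is to decide whether
they admit nonsingular spacetimes. We begin with what is known.

\noindent
(i) Cho and Vilenkin~\cite{CV2} found numerically that static vacuumless
strings, global and gauge, are singular at a finite distance from the core. They
noted a possible conflict with cosmic censorship, and left open whether expansion
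along the string removes the singularity. Static vacuumless strings were later
studied in Brans-Dicke theory~\cite{Sen}. We know of no work that answers the
question.

\noindent
(ii) Ordinary static global strings are also singular~\cite{CK}.
Gregory~\cite{Gregory} argued that a de Sitter worldsheet turns the singularity
into a horizon. She matched a weakly gravitating core to an exterior in which
$f$ is frozen at its vacuum value. Gregory and Santos~\cite{GS} continued this
exterior through the horizon and found that space closes into a sphere. They
also estimated the range of existence, the lower bound on its endpoint coming
from the linear instability of de Sitter space. Freezing $f$ is not possible
when there is no vacuum.

\noindent
(iii) Numerical evolution of ordinary supermassive strings shows no singularity
over the time simulated~\cite{Cho}.

We use units $8\pi G=1$, so that $m_p^2\equiv1/G=8\pi$, and write $V_f=dV/df$.
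The potential is assumed to be even, real analytic, and non-negative. We call it
{\em vacuumless} if $V_f<0$ for all $f>0$ and $|V_f|\le V$ at large $f$. This
includes~(\ref{pot}) with even $n$. We call it {\em ordinary} if $V_f<0$ for
$0<f<\eta$ and $V_f(\eta)=0$. In the vacuumless case we set $\eta=\infty$.

Following Ref.~\cite{Gregory}, we take
\begin{gather}
g=ds^2+a^2(s)(-dt^2+\cosh^2t\,d\psi^2)+c^2(s)d\theta^2\;,\label{metric}\\
\phi=f(s)\exp(ik\theta)\;,\qquad eA=[k-P(s)]d\theta\;,\label{fields}
\end{gather}
where $k\ge1$ is the winding number. A {\em regular string} is a solution on
$0\le s\le L$, with $f\not\equiv0$, that has a smooth horizon at $s=0$, where
$a=0$, and a smooth axis at $s=L$, where $c=0$. We shall prove the following.

\noindent
(A) For a vacuumless potential and any $e\ge0$, a regular string exists if
\begin{equation}
-V_{ff}(0)>\tfrac13k(k+3)V(0)\;.
\label{cond}
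\end{equation}
The same holds for an ordinary potential with $e=0$.

\noindent
(B) For the potential~(\ref{pot}) with any even $n$ and any given $\lambda$,
$e$, and $k$, a regular string exists for all sufficiently small $M$. (For $n>2$
this is not covered by (A), since $V_{ff}(0)=0$.)

\noindent
(C) For the potential~(\ref{pot}) with $n=2$, $e=0$, and $k=1$, a regular string
exists if and only if
\begin{equation}
M<M_c=(3/16\pi)^{1/2}m_p\approx0.244\,m_p\;.
\label{Mc}
\end{equation}

\noindent
(D) The strings in (A) and (B) extend to smooth, globally hyperbolic spacetimes
in which every geodesic is complete. All polynomial invariants of the Riemann
tensor are bounded.

In Sec.~II we integrate the field equations from the horizon and obtain a
connected family of solutions with a conical axis. In Sec.~III we show that the
family contains a smooth member. The region beyond the horizon is studied in
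Sec.~IV.

\section{Integration from the horizon}

With primes for $d/ds$, define
\begin{gather*}
W=a^2c\;,\quad w=P/c\;,\quad x=a'/a\;,\quad y=-c'/c\;,\quad \Theta=W'/W=2x-y\;,\\
X=Wx\;,\quad Y=Wy\;,\quad F=-Wf'\;,\quad E=a^2B\;,
\end{gather*}
where $B$ is the magnetic field. The field equations, given in the Appendix,
imply
\begin{align}
X'&=c-WV+\tfrac12WB^2\;,\label{X}\\
Y'&=W(V+w^2f^2+\tfrac12B^2)\;,\label{Y}\\
F'&=-W(w^2f+V_f)\;,\label{F}\\
P'&=ecB\;,\qquad E'=ea^2wf^2\;,\label{P}\\
x^2-2xy&=a^{-2}+\tfrac12(f'^2+B^2-w^2f^2)-V\;,\label{con}\\
-\Theta'&=2x^2+y^2+f'^2+V+\tfrac12B^2\ \ge\ \tfrac13\Theta^2+V\;.\label{ray}
\end{align}
They are unchanged when $c$ and $P$ are multiplied by the same constant. We may
therefore start at $s=0$ with
\begin{equation}
a=0\;,\quad a'=c=1\;,\quad c'=f'=B=0\;,\quad f=h\;,\quad P=p\;,
\label{data}
\end{equation}
where $0<h<\eta$ and $p\ge0$. The Appendix shows that there is a solution with
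$a/s$, $c$, $f$, $P$ analytic in $s^2$, $h$, and $p$. Let $[0,L)$ be its maximal
interval of existence with $a,c>0$ for $s>0$.

By Eq.~(\ref{Y}), $Y$ is positive and increasing, so $c$ decreases. For $p>0$,
$P$ and $E$ are nondecreasing and $w'>0$. For $p=0$, both $P$ and $B$ vanish
identically.

We use a two-parameter form~\cite{MS} of Coleman's overshoot
argument~\cite{Coleman}. Call $(h,p)$ an {\em undershoot} if $f'$ becomes
positive before $f$ reaches zero. Call it an {\em overshoot} if $f$ becomes
negative, with $f'<0$ for all $s>0$ up to that point. The two sets are disjoint,
and the first is open.

We have $3f''(0)=p^2h+V_f(h)$. If $f''(0)>0$, the point is an undershoot. The
same is true if $f''(0)=0$, since then $f=h+O(s^4)$ while $w^2-p^2$ grows like
$s^2$, so that $F'<0$. All overshoots therefore have $f''(0)<0$, and they too
form an open set.

Let ${\cal S}$ be the closed set of remaining points. On ${\cal S}$,
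\begin{equation}
f>0\;,\qquad f'<0\qquad(0<s<L)\;.
\label{mono}
\end{equation}
To see this, consider the first point where one inequality fails. If $f=0$
there, then $f'\ne0$ by uniqueness, and we have an overshoot. If $f>0$ and
$f'=0$, then $f''\ge0$, which requires $p>0$. The case $f''=0$ would give
$f'''=(w^2)'f>0$, which is incompatible with $f'<0$ just before. Hence $f''>0$,
and we have an undershoot.

We now show that every solution in ${\cal S}$ ends on an axis. Since
$V\ge V(h)>0$, Eq.~(\ref{ray}) bounds $L$. Where $\Theta\ge0$ we have
$2x\ge\Theta$, so that $-\Theta'\ge\Theta^2/2$. Thus
\begin{equation}
L\le\pi[3/V(h)]^{1/2}\;,\qquad -\frac{3}{L-s}\le\Theta\le\frac2s\;,\qquad W\le s^2\;.
\label{basic}
\end{equation}
Since $F>0$, Eq.~(\ref{F}) gives
$\int_0^LWw^2f\,ds\le\int_0^LW|V_f|\,ds<\infty$. For $p>0$ we have
$E'\le(eh/p)Ww^2f$, so $E$ is bounded.

In the coordinate $u$ defined by $du=ds/W$, the equations read
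\begin{gather}
(\ln a)_u=X\;,\quad(\ln c)_u=-Y\;,\quad f_u=-F\;,\quad
P_u=ec^2E\;,\quad E_u=ea^4Pf^2\;,\nonumber\\
X_u=Wc-W^2V+\tfrac12c^2E^2\;,\qquad
Y_u=W^2V+a^4P^2f^2+\tfrac12c^2E^2\;,\label{usys}\\
F_u=-a^4P^2f-W^2V_f\;.\nonumber
\end{gather}
The bounds above make $Wc$, $W^2$, and $a^4P^2f$ integrable in $u$. If $u$ had a
finite limit at $s=L$, then $X,Y,F,P,E$ would have finite limits. So would
$\ln a$ and $\ln c$, and the solution could be continued. Hence $u\to\infty$.

It follows that $c$ decays exponentially in $u$, so $c^2E^2$ is also integrable.
Therefore $X,Y,F,P$ have limits $X_\infty,Y_\infty,F_\infty,P_\infty$, with
$Y_\infty>0$. Since $f$ is bounded, $F_\infty=0$. This is impossible for $p=0$,
when $F$ is increasing. For the same reason $p=0$ is never an undershoot, so
{\em all points with $p=0$ are overshoots}.

The function $W$ is integrable in $u$, and $W_u=(2X-Y)W$ is bounded. Thus
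$W\to0$ and $2X_\infty\le Y_\infty$. Multiply Eq.~(\ref{con}) by $W^2$, and let
$u\to\infty$ along a sequence on which $a^4P^2f^2\to0$. This gives
$X_\infty(X_\infty-2Y_\infty)=0$, and so $X_\infty=0$. Then $W$ and $X$ decay
exponentially, and $a$ tends to a finite limit $a_0>0$. Finally $f\to0$, because
$a^4P^2f$ is integrable.

The solution thus ends on a conical axis, with an effective winding number
\begin{equation}
\nu(h,p)=\lim_{s\to L}\frac{P}{|c'|}=\frac{a_0^2P_\infty}{Y_\infty}\;.
\label{nu}
\end{equation}
By rescaling $c$ and $P$ we can pass to the {\em axis normalization},
$c'(L)=-1$ and $P(L)=\nu$. If $\nu=k$, the solution is smooth on the axis (see
the Appendix) and is a regular string.

The function $\nu$ is continuous on ${\cal S}$. To prove this, choose $s_1$ with
$\Theta(s_1)<0$, label values there by a subscript 1, and put
$\epsilon_1=W_1+c_1+F_1$. Both $W$ and $c$ decrease beyond $s_1$, so on that
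range
\begin{gather*}
\int W^2du\le LW_1\;,\qquad\int Wc\,du\le Lc_1\;,\qquad\int c^2du\le\frac{c_1^2}{2Y_1}\;,\\
\int a^4P^2f\,du=F_1+\int W^2|V_f|\,du\;.
\end{gather*}
Hence $Y$ and $P$ change by $O(\epsilon_1)$. The same bounds, started at any
later point, give $X=O(W+c)$. For small $\epsilon_1$ we then have
$2X-Y\le-Y_1/2$, so $W+c$ decays at least at the rate $Y_1/2$. Thus $\ln a$ also
changes by $O(\epsilon_1)$, and
\begin{equation}
\nu=[1+O(\epsilon_1)]\,P_1/|c_1'|\;.
\label{tail}
\end{equation}
The estimate is uniform as long as $h$ stays away from $\eta$, and $p$ and $Y_1$
stay away from zero. At a given point of ${\cal S}$, $\epsilon_1\to0$ as
$s_1\to L$. The values at a fixed $s_1$ depend continuously on $(h,p)$, and the
continuity of $\nu$ follows.

Now take a rectangle $h_-\le h\le h_+$, $0\le p\le p_+$, with $p_+$ so large
that its top consists of undershoots. Its bottom consists of overshoots, so
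every path from bottom to top meets ${\cal S}$. By a standard result of plane
topology, a compact subset of a rectangle with this property contains a
connected set joining the two vertical sides. Consequently, {\em a regular
string exists if there are $h_-<h_+$ such that}
\begin{equation}
\nu>k\ \text{ on }{\cal S}\cap\{h=h_-\}\;,\qquad
\nu<1\ \text{ on }{\cal S}\cap\{h=h_+\}\;.
\label{crit}
\end{equation}

\section{Regular strings}

We now verify~(\ref{crit}). We write $H_0^2=V(0)/3$, and $K$ denotes a positive
constant that may change from line to line.

We first let $h\to0$ in ${\cal S}$, assuming that $m^2=-V_{ff}(0)>0$. Since
$p^2<|V_f(h)|/h$, any such sequence has a subsequence on which $p\to\mu H_0$
with $\mu\ge0$. On compact parts of $[0,\pi/2H_0)$ the metric tends to that of
de Sitter space, $a=H_0^{-1}\sin H_0s$ and $c=\cos H_0s$. The ratio $f/h$ tends
to a solution of
\begin{equation}
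(W\chi')'=W(\mu^2H_0^2c^{-2}-m^2)\chi\;,\qquad\chi(0)=1\;,\quad0\le\chi\le1\;.
\end{equation}
The function $c^\mu$ solves the same equation with $m^2$ replaced by
$\mu(\mu+3)H_0^2$. Therefore
\begin{equation}
Wc^{2\mu}(\chi/c^\mu)'=[\mu(\mu+3)H_0^2-m^2]\int_0^sW\chi c^\mu\,ds\;.
\end{equation}
Unless the bracket vanishes, $\chi$ diverges on the axis, like $c^{-\mu}$ or,
for $\mu=0$, like $\ln c$. Hence $\mu(\mu+3)H_0^2=m^2$. In particular $p$ stays
away from zero, and Eq.~(\ref{tail}) applies. Taking $s_1$ close to $\pi/2H_0$,
we find $\nu\to\mu$. Condition~(\ref{cond}) says that $\mu>k$, so it provides
$h_-$.

We next show that $\nu<1$ at large $h$ for a vacuumless potential. Fix $f_*\ge2$
such that $|V_f|\le V$ for $f\ge f_*$. Take $h>f_*+1$, put $V_h=V(h)$, and label
values at $f=f_*$ by a star. Equations~(\ref{Y}) and~(\ref{F}) give
\begin{equation}
F\le Y\;,\quad\text{that is,}\quad|f'|\le y\qquad(s\le s_*)\;.
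\label{slow}
\end{equation}

Let $s_0$ be the point where $\Theta=4V_h^{1/2}$. By Eq.~(\ref{basic}),
$s_0\le\frac12V_h^{-1/2}$. On $[0,s_0]$, the drop $\xi=h-f$ satisfies
$\xi''\le|V_f|\le V_h\exp\xi\le3V_h$ as long as $\xi\le1$. Hence $\xi\le3/8$ on
this interval, and $s_0<s_*$. For $s\le s_*$, Eqs.~(\ref{ray})
and~(\ref{slow}) give
\begin{equation}
-\Theta'\ge\tfrac12y^2+\tfrac16\Theta^2+V_h\ge3^{-1/2}|f'|\,(\Theta^2+6V_h)^{1/2}\;.
\end{equation}
Integrating from $s_0$ to $s_*$, we obtain
\begin{equation}
-\Theta_*\ge(6V_h)^{1/2}\sinh\left[3^{-1/2}(h-f_*)-2\right]\;.
\end{equation}
Since $V_h\ge V(f_*)\exp(f_*-h)$ and $3^{-1/2}>1/2$, the right-hand side
diverges as $h\to\infty$. By Eq.~(\ref{basic}), the width $L-s_*$ of the core
region $f\le f_*$ tends to zero.

In this region we use the axis normalization. There $2x<y$, so
Eq.~(\ref{con}) gives $\frac32xy\le V+\frac12w^2f^2$ for $x\ge0$. The same
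inequality is trivial for $x<0$. Equation~(\ref{Y}) then yields
\begin{equation}
c''/c=2xy-V-w^2f^2-\tfrac12B^2\le H_0^2\;.
\end{equation}
Thus $c'^2\le1+H_0^2c^2$. As $h\to\infty$, we get $c\to0$ and $|c'|\le1+o(1)$
uniformly in the core. It follows that $a^2=Y/|c'|\ge[1-o(1)]Y_*$ there.

The gauge field cannot screen the winding over so short a distance. Indeed,
$(PE)'=eW(B^2+w^2f^2)\le2eY'$, so $PE\le2eY$. This gives $(P^2+2e^2c^2)'\le0$,
and hence
\begin{equation}
P^2\ge\nu^2-2e^2c^2\;.
\end{equation}
Suppose that $\nu\ge1$. Multiply Eq.~(\ref{F}) by $F$ and integrate over the
core, where $|V_f|\le Kf$. The result is
\begin{equation}
F_*^2=2\int_0^{f_*}a^4(P^2f+c^2V_f)\,df\ge[1-o(1)]f_*^2Y_*^2\;.
\end{equation}
For large $h$ this contradicts Eq.~(\ref{slow}). We have found $h_+$, and (A) is
proved for vacuumless potentials.

For an ordinary global string we need $\nu<1$ when $h$ is close to $\eta$. Use
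the axis normalization and the distance $r=L-s$ from the axis.
Equations~(\ref{Aa}) and~(\ref{Ac}) give
\begin{equation}
(ca_r)_r/a+c_{rr}=-c\rho\;,\qquad\rho=V+\tfrac12(f'^2+\nu^2f^2/c^2)\;.
\end{equation}
As in Pogorelov's argument for stable minimal surfaces~\cite{Pog}, we multiply
by $\zeta^2$, where $\zeta=1-r/R$ and $R<L$, and integrate over $[0,R]$. The
first term gives $\int c[(\zeta a_r/a-\zeta_r)^2-\zeta_r^2]\,dr$, and the second
gives $2\int c\zeta_r^2\,dr-1$. Therefore
\begin{equation}
\int_0^Rc\rho\,\zeta^2dr+\frac1{R^2}\int_0^Rc\,dr\le1\;.
\label{pog}
\end{equation}
By the Cauchy-Schwarz inequality, the bound on the second term implies
$\int_r^{2r}dr/c\ge1/4$ for $2r<L$.

Suppose that $\nu\ge1$ and $h>\eta/2$, and let $f=\eta/2$ at $r=r_1$. For
$R\to L$, each interval $[r,2r]$ inside $[r_1,L/2]$ contributes at least
$\eta^2/128$ to the first term of~(\ref{pog}). Hence $L\le Kr_1$.
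Equation~(\ref{ray}) gives $r_1\le\pi[3/V(\eta/2)]^{1/2}$, so $L$ is bounded
independently of $h$. For $s\le L-r_1$ we have $\Theta\ge-K/L$ by
Eq.~(\ref{basic}). There $\xi=\eta-f$ obeys $\xi''\le(K/L)\xi'+K\xi$, with
$\xi'(0)=0$. Gronwall's inequality gives $\eta/2\le K(\eta-h)$. This fails for
$h$ near $\eta$, which completes the proof of (A).

To prove (B) we need a different choice of $h_-$. We take $h_-=\kappa M$, with
$\kappa$ independent of $M$. Put $f=Mq$ and $\delta=\lambda^{-1/2}M^{-1}$.
Measure $s$ and $a$ in units of $\delta$, $P$ in units of $1/\delta$, and $B$ in
units of $M/\delta$. In Eqs.~(\ref{Aa})--(\ref{AB}) this replaces $V$ by
$U=(1+q^n)^{-1}$ and $e$ by $e\lambda^{-1/2}$. It also multiplies the matter
terms in Eqs.~(\ref{Aa}) and~(\ref{Ac}) by $M^2$. At $M=p=0$ we obtain $a=s$,
$c=1$, and
\begin{equation}
(sq)''=sU_q\;,\qquad q(0)=\kappa\;.
\end{equation}

Suppose that $q$ stays positive. Then $q$ decreases, while $sq$, being concave
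and positive, is nondecreasing. By Sturm comparison, $q$ passes through the
values 2 and 1, at points $s_2<s_1$ with $s_1-s_2\le\pi/\beta$. Here $\beta^2$
is the minimum of $|U_q|/q$ on $[1,2]$. Since $s_1\ge2s_2$, we get
$s_2\le\pi/\beta$. Also $q'^2/2-U$ decreases, so $|q'|\le\sqrt2$. It follows
that $\kappa\le2+\sqrt2\pi/\beta$.

Fix a larger $\kappa$. Then the solution overshoots, and it continues to do so
when $M$ and $p\delta$ are small. In the original units, all points of
${\cal S}$ with $h=\kappa M$ and small $M$ therefore satisfy
\begin{equation}
p\ge1/(K\delta)=V(0)^{1/2}/(KM)\;.
\label{plarge}
\end{equation}

It remains to turn this into a bound on $\nu$. Choose the unit of length so that
$V(0)=1$. This rescales $p$ and $e$ but leaves $\nu$ unchanged, and $e$ will not
enter the estimates. We have $1/K\le V\le1$, $f|V_f|\le nV$, and $L\le K$, with
$K$ independent of $M$. Hence $I=\int_0^LWV\,ds\le K$. Integrating
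Eq.~(\ref{X}), and Eq.~(\ref{F}) multiplied by $f$, we find
\begin{equation}
\int_0^L(c+\tfrac12WB^2)\,ds=I\;,\qquad\int_0^LW(f'^2+w^2f^2)\,ds\le nI\;.
\label{ints}
\end{equation}
In particular $Y_\infty\le(n+2)I\le K$.

Now let $s_1\le L$ be the first positive zero of $X$, and let $W_m$ be the
maximum of $W$ on $[0,s_1]$. On this interval Eq.~(\ref{X}) gives
$W'\le2X\le2W_m(s_1-s)$, which forces $s_1\ge1$. It also gives
$\int_0^{s_1}c(1-a^2V)\,ds\le0$. Since $a$ is increasing there, $a(s_1)\ge1$.

Beyond $s_1$ the function $W$ decreases. Before $s_1$ we have
$W\ge W(s_1)s^2/s_1^2$, by Eq.~(\ref{basic}). Thus
$I\le K\int_0^{s_1}WV\,ds\le KY(s_1)$. Wherever $x<0$, Eq.~(\ref{con}) gives
$2Y|x|\le c+\frac12W(f'^2+B^2)$. With Eq.~(\ref{ints}), this yields
\begin{equation}
\ln\frac{a(s_1)}{a_0}\le\frac{(n+2)I}{4Y(s_1)}\le K\;.
\end{equation}
So $a_0\ge1/K$. Equations~(\ref{nu}) and~(\ref{plarge}) now give
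$\nu\ge p/K\ge1/(KM)$, which exceeds $k$ for small $M$. This proves (B).

We finally turn to (C). For $n=2$ and $k=1$, condition~(\ref{cond}) reads
$M^2<3/2$, which is Eq.~(\ref{Mc}). For the converse, take any regular global
string and replace the de Sitter factor in~(\ref{metric}) by a unit two-sphere.
The equations for $a$, $c$, and $f$ are unchanged. We obtain a smooth Riemannian
solution on $S^4$ of
\begin{equation}
R_{\mu\nu}=\partial_\mu\phi_i\partial_\nu\phi_i+Vg_{\mu\nu}\;,\qquad
\nabla^2\phi_i=\partial V/\partial\phi_i\;,
\end{equation}
where $\phi=\phi_1+i\phi_2$. We apply Lichnerowicz's eigenvalue
argument~\cite{Lich}. Bochner's identity and the inequality
$|\nabla\nabla\phi_i|^2\ge\frac14(\nabla^2\phi_i)^2$ give
\begin{equation}
-\int\frac{\partial^2V}{\partial\phi_i\partial\phi_j}\nabla\phi_i\cdot\nabla\phi_j
=\int(\nabla^2\phi_i)^2
\ge\frac43\int R^{\mu\nu}\partial_\mu\phi_i\partial_\nu\phi_i
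>\frac43\int V|\nabla\phi_i|^2\;,
\end{equation}
with sums over $i$ and $j$. The Hessian of $V$ has eigenvalues $V_{ff}$ and
$V_f/f$, so one of them must be less than $-4V/3$ somewhere. For $n=2$,
\begin{equation}
-\frac{V_f}{fV}=\frac2{M^2+f^2}\le\frac2{M^2}\;,\qquad
-\frac{V_{ff}}V=\frac{2M^2-6f^2}{(M^2+f^2)^2}\le\frac2{M^2}\;.
\end{equation}
Hence $M^2<3/2$, and (C) is proved. The critical ratio $-V_{ff}/V=4/3$ is
familiar from defects in a fixed de Sitter background~\cite{BV}. A similar
necessary condition for single-field O(4) instantons was obtained by Balek and
Demetrian~\cite{BD}.

\section{Spacetime beyond the horizon}

We continue the solution through the horizon as in Ref.~\cite{GS}, but keep $f$
and the gauge field dynamical. Setting $s^2=-\tau^2$ in the analytic functions
$a/s$, $c$, $f$, and $P$, we obtain
\begin{equation}
g=-d\tau^2+a^2(\tau)d\Sigma^2+c^2(\tau)d\theta^2\;.
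\end{equation}
Here $d\Sigma^2$ is the metric of the unit hyperbolic plane, and
$a\approx\tau$ at small $\tau$. Let $H_a=\dot a/a$, $H_c=\dot c/c$, and
$\vartheta=2H_a+H_c$, and let ${\cal E}$ be the electric field.
Equations~(\ref{con}), (\ref{ray}), and~(\ref{Aa}) become
\begin{align}
H_a(H_a+2H_c)&=a^{-2}+V+\tfrac12(\dot f^2+w^2f^2+{\cal E}^2)\;,\label{fr}\\
\dot\vartheta&=V-2H_a^2-H_c^2-\dot f^2-\tfrac12{\cal E}^2\;,\label{ray2}\\
\frac{d}{d\tau}\frac{\dot a}{c}&=-\frac a{2c}(\dot f^2+w^2f^2)\;.\label{null}
\end{align}

Both factors on the left of Eq.~(\ref{fr}) start positive and cannot vanish.
Hence $a$ and $ac^2$ increase, and $\vartheta>0$. Moreover,
\begin{equation}
2H_a^2+H_c^2\ge\tfrac13\vartheta^2\ge H_a(H_a+2H_c)>V\;,
\end{equation}
so $\vartheta$ decreases. For $\tau\ge\tau_0>0$ this bounds $H_a$, $H_c$, and
every term on the right of Eq.~(\ref{fr}). The solution therefore exists for all
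$\tau$. The frame components of the Riemann tensor are $\ddot a/a$, $\ddot c/c$,
$H_aH_c$, and $H_a^2-a^{-2}$. By Eqs.~(\ref{fr})--(\ref{null}) they are all
bounded.

We shall also need
\begin{equation}
\int^\infty\min(1,c)\,d\tau=\infty\;.
\label{div}
\end{equation}
If $c$ is unbounded, it exceeds 1 for an infinite total time, because $H_c$ is
bounded. If $a$ is bounded, then $c$ is bounded below, because $ac^2$ increases.
If $c$ is bounded and $a$ is not, then Eq.~(\ref{null}) gives $\dot a\le Kc$,
and so $\int c\,d\tau=\infty$. This proves~(\ref{div}).

To join the regions, define $b$ by $db/b=ds/a$ with $b/s\to1$ at the horizon,
and likewise with $\tau$ in place of $s$. Let $Z$ be a point of
three-dimensional Minkowski space and put $\sigma=Z\cdot Z$. We identify the
string region with the hyperboloids $\sigma=b^2$, so that $\psi$ has period
$2\pi$. The region beyond the horizon and its time reverse are identified with
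the two sheets of $\sigma=-b^2$. Then
\begin{equation}
g=\Omega^2\,dZ\cdot dZ+c^2d\theta^2\;,\qquad\Omega=a/b\;.
\label{global}
\end{equation}
Here $\Omega$ and $c$ are smooth positive functions of $\sigma$ on an interval
$(\sigma_-,\sigma_+)$ containing zero, and $f$ and $P$ are smooth as well. The
end $\sigma_-\ge-\infty$ corresponds to $\tau=\infty$. At $\sigma_+$ the
$\theta$-circle closes smoothly on the axis. The section $Z^0=0$ is a
three-sphere, in which the string forms a ring of radius $a_0$.

Consider any geodesic whose affine parameter $v$ has a finite range. Its squared
norm $\varepsilon$ and its angular momentum $\ell=c^2d\theta/dv$ are conserved.
So is the quadratic Casimir $J$ of its SO(1,2) charges. In the two regions,
\begin{equation}
\left(\frac{d\tau}{dv}\right)^2=-\varepsilon+\frac J{a^2}+\frac{\ell^2}{c^2}\;,\qquad
\left(\frac{ds}{dv}\right)^2+\frac{\ell^2}{c^2}=\varepsilon-\frac J{a^2}\;.
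\end{equation}
By the first equation and Eq.~(\ref{div}), $\tau$ remains bounded. By the
second, the geodesic crosses the interval $L/4\le s\le L/2$ only finitely many
times. There are then two cases.

If the geodesic eventually stays in $s\ge L/4$, it moves with bounded speed in
the transverse disc. Its projection on the de Sitter factor is a geodesic with a
finite affine range $\int dv/a^2$. It can therefore be continued.

Otherwise $\sigma$ eventually stays in a compact part of $(\sigma_-,\sigma_+)$.
The geodesic equation is
\begin{equation}
\frac d{dv}\left(\Omega^2\frac{dZ}{dv}\right)=
\left[\left(\varepsilon-\frac{\ell^2}{c^2}\right)\frac{d\ln\Omega^2}{d\sigma}
+\frac{\ell^2}{c^4}\frac{dc^2}{d\sigma}\right]Z\;.
\end{equation}
Along the geodesic this is a linear system for $Z$ and $\Omega^2dZ/dv$ with
bounded coefficients. Both remain bounded, and again the geodesic can be
continued. Thus all geodesics are complete.

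By Eq.~(\ref{global}), causal curves project to causal curves of Minkowski
space, so $Z^0$ is a time function. Follow an inextendible causal curve to the
past from a point with $Z^0>0$ and $\sigma=\sigma_0$. While $Z^0\ge0$, the
vector $Z$ stays in a bounded cone and $\sigma\ge\min(0,\sigma_0)$. These
conditions define a compact part of the spacetime. In the presence of a time
function, an inextendible causal curve cannot remain in a compact set. The curve
must therefore cross $Z^0=0$. The same holds with time reversed, so $Z^0=0$ is a
Cauchy surface. This completes the proof of (D).

\section{Conclusions}

We have shown that the singularities of vacuumless strings can be removed by
letting the string expand, for gauge strings as well as for global ones. The
string is a ring in a closed universe, and its worldsheet is a de Sitter space
with expansion rate $1/a_0$. The scalar field grows monotonically from the axis
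to a finite value on the horizon. Beyond the horizon the spacetime expands
forever with bounded curvature.

For the potential~(\ref{pot}) with $n=2$, such strings exist at every gauge
coupling when $M^2<3m_p^2/[4\pi k(k+3)]$. This includes the parameter values for
which singular static solutions were found in Ref.~\cite{CV2}. The bound is
sharp for a global string with $k=1$. For gauge strings, smoothness requires
$B=0$ on the horizon. This replaces the condition, imposed in Ref.~\cite{CV2},
that a full flux quantum lie inside a cutoff radius.

For the ordinary potential $V=\lambda(f^2-\eta^2)^2/4$, we obtain complete
global string spacetimes whenever $8\pi G\eta^2<12/[k(k+3)]$. For $k=1$ this is
the whole range in which Gregory and Santos~\cite{GS} inferred existence from
linear instability.

Our solutions evolve from smooth initial data that contain a vacuumless string,
and they never become singular. The presence of such a string therefore does not
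by itself lead to a violation of cosmic censorship. We have not studied the
uniqueness or stability of these solutions, and the evolution of a generic
string network remains an open problem.

\appendix*
\section{Field equations}

For the ansatz~(\ref{metric}), (\ref{fields}), the field equations
of~(\ref{lag}) coupled to gravity consist of the constraint~(\ref{con}) and
\begin{align}
a''/a&=-xy-\tfrac12(f'^2-w^2f^2)\;,\label{Aa}\\
c''/c&=2xy-V-w^2f^2-\tfrac12B^2\;,\label{Ac}\\
f''&=-\Theta f'+w^2f+V_f\;,\label{Af}\\
P'&=ecB\;,\qquad B'=-2xB+ewf^2\;.\label{AB}
\end{align}
For a global string, $P$ is constant and $B=0$. Differentiation shows that
\begin{equation}
a^2\left[x^2-2xy+V-\tfrac12(f'^2+B^2-w^2f^2)\right]
\end{equation}
is conserved by Eqs.~(\ref{Aa})--(\ref{AB}). It equals 1 for the
data~(\ref{data}), so the constraint holds automatically.
Equations~(\ref{X})--(\ref{ray}) follow by substitution.

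At the horizon we use Proposition 1 of Ref.~\cite{BFM}. It applies to a system
\begin{equation}
a\frac{d{\bf u}}{da}=a\,{\bf G}_1(a,{\bf u},{\bf v})\;,\qquad
a\frac{d{\bf v}}{da}=-2{\bf v}+a\,{\bf G}_2(a,{\bf u},{\bf v})
\end{equation}
with analytic ${\bf G}_1$ and ${\bf G}_2$. For each ${\bf u}(0)$ it gives a
local solution with ${\bf v}(0)=0$, analytic in $a$ and ${\bf u}(0)$. With $a$
as the independent variable, Eqs.~(\ref{Aa})--(\ref{AB}) have this form, where
${\bf u}=(s,a',c,f,P)$ and ${\bf v}=(c',f',B)$. A parameter such as $M$ can be
added to ${\bf u}$. The power series is determined recursively, and the system
is invariant under $(a,s,{\bf v})\to-(a,s,{\bf v})$. Hence $a/s$, $c$, $f$, and
$P$ are analytic in $s^2$.

To establish smoothness on the axis, let $\nu=k$ and use the axis normalization,
so that $Y_\infty=a_0^2$. By Eq.~(\ref{usys}), $f_{uu}/f$ tends exponentially to
$k^2a_0^4$. Since $f\to0$, it is the decaying solution of this linear equation,
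and $f$ and $F$ are $O[\exp(-ka_0^2u)]$. Then $Y$ converges exponentially, and
$c\exp(a_0^2u)$ has a positive limit. Consequently,
\begin{equation}
f=O(c^k)\;,\quad f'=O(c^{k-1})\;,\quad a'=O(c)\;,\quad k-P=O(c^2)\;,\quad B=O(1)\;.
\end{equation}

Write the transverse metric as
$\exp(2\omega)(d\varrho^2+\varrho^2d\theta^2)$, with $d\ln\varrho=-a^2du$. Then
$\omega=\ln(c/\varrho)$ is bounded, and $a$, $\phi$, $A$ are Lipschitz in the
corresponding Cartesian coordinates. With flat derivatives, the equations on the
punctured disc are
\begin{align}
\nabla^2\omega&=|\nabla a|^2/a^2-\tfrac12|D\phi|^2-\exp(2\omega)(a^{-2}+B^2)\;,\\
\nabla^2a^2&=\exp(2\omega)(2-2a^2V+a^2B^2)\;,\\
D\cdot(a^2D\phi)&=\exp(2\omega)\,a^2V_f\,\phi/f\;.
\end{align}
In addition, $\nabla\cdot A=0$ and $\nabla\times A=\exp(2\omega)B$, and
$\nabla E$ is the current $ea^2\,{\rm Im}(\bar\phi D\phi)$ rotated by a right
angle.

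Thus $\omega$, $a^2$, and $\phi$ are bounded and have bounded Laplacians. The
puncture is therefore removable, and these functions are of class $C^{1,\alpha}$
for $\alpha<1$. The equations for $E$ and $A$ give the same regularity for them.
Repeated use of the Schauder estimates then shows that all the fields are smooth
on the axis.

\begin{thebibliography}{99}
\bibitem{CV1} I. Cho and A. Vilenkin, Phys. Rev. D {\bf 59}, 021701 (1999).
\bibitem{CV2} I. Cho and A. Vilenkin, Phys. Rev. D {\bf 59}, 063510 (1999), gr-qc/9810049.
\bibitem{Sen} A. A. Sen, ``Vacuumless cosmic strings in Brans-Dicke theory,'' gr-qc/9912053.
\bibitem{CK} A. G. Cohen and D. B. Kaplan, Phys. Lett. B {\bf 215}, 67 (1988).
\bibitem{Gregory} R. Gregory, Phys. Rev. D {\bf 54}, 4955 (1996), gr-qc/9606002.
\bibitem{GS} R. Gregory and C. Santos, ``Spacetime structure of the global vortex,'' hep-th/0208037.
\bibitem{Cho} I. Cho, ``Inflation and nonsingular spacetimes of cosmic strings,'' gr-qc/9804086.
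\bibitem{MS} J. B. McLeod and J. Serrin, Arch. Rational Mech. Anal. {\bf 31}, 288 (1968).
\bibitem{Coleman} S. Coleman, Phys. Rev. D {\bf 15}, 2929 (1977).
\bibitem{Pog} A. V. Pogorelov, Soviet Math. Dokl. {\bf 24}, 274 (1981).
\bibitem{Lich} A. Lichnerowicz, {\em G\'eom\'etrie des groupes de transformations} (Dunod, Paris, 1958).
\bibitem{BV} R. Basu and A. Vilenkin, Phys. Rev. D {\bf 50}, 7150 (1994).
\bibitem{BD} V. Balek and M. Demetrian, ``A criterion for bubble formation in de Sitter universe,'' gr-qc/0311040.
\bibitem{BFM} P. Breitenlohner, P. Forg\'acs, and D. Maison, Commun. Math. Phys. {\bf 163}, 141 (1994).
\end{thebibliography}

\end{document}
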